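# Minimal mean first-passage time of surface-mediated diffusion in spherical domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A molecule that alternates between diffusion on the boundary of a 2D or 3D spherical domain and diffusion in the bulk searches for a target on the boundary. Its mean first-passage time has so far been minimized over a constant desorption rate. We minimize it exactly over all desorption rules, for any target size and ejection distance. The optimum is to remain adsorbed in a band around the target and to desorb at once elsewhere. We find the exact threshold on the bulk diffusion coefficient above which desorption helps. It is always lower than for a constant rate, and in 3D it stays finite for a vanishing target. For small ejection distances, the minimal time is obtained in closed form in 2D, and through an elementary formula with controlled error in 3D, where the gain over the best constant rate is unbounded.

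## I. Introduction

A reactant looking for a small site on a membrane or a catalyst can reach it through the solution, or adsorb first and slide towards it [1]. Each route has a drawback. Surface diffusion revisits the same regions many times, while bulk diffusion easily misses a small target. A natural question is how short the reaction time can be made by alternating between the two.

Bénichou, Grebenkov, Levitz, Loverdo and Voituriez studied this question in a disk and a ball, for a molecule that desorbs at a constant rate $\lambda$ [2,3]. They expressed the mean first-passage time (MFPT) through the inverse of an infinite matrix. They also showed that a small rate shortens the search when the bulk diffusion coefficient $D_2$ exceeds a value $D_{2,\rm crit}$. For small targets and ejection distances, $D_{2,\rm crit}$ is about $0.68$ times the surface diffusion coefficient $D_1$ in 2D. In 3D it diverges as the target shrinks.

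The solution was later extended to other spherically symmetric domains and to partially adsorbing surfaces [4,5]. A spectral analysis in the disk proved that a finite optimal rate exists whenever $D_2>D_{2,\rm crit}$ [6]. In all these works the rate is uniform. Spatially inhomogeneous strategies have been studied for other search processes, such as stochastic resetting [7] and intracellular transport [8]. De Bruyne and Mori treated resetting as a control problem and found all-or-nothing optimal policies [9]. To our knowledge, the shortest time that surface-mediated diffusion can achieve has not been determined.

Here we determine it, for the model of Ref. [3]. We show that the best of all desorption rules is a threshold rule, and we compute its MFPT exactly (Sec. III). It strictly beats every constant rate whenever $D_2$ exceeds an explicit value $D_{2,*}<D_{2,\rm crit}$, and below this value no rule improves on pure surface diffusion. We then obtain explicit formulas in 2D (Sec. IV) and 3D (Sec. V). The optimality proof follows the standard verification scheme of impulse control [10]. The new ingredient is an identity, Eq. (4), which turns the resulting nonlocal free-boundary problem into a linear integral equation with a positive kernel.

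## II. The model

The domain is a disk ($d=2$) or a ball ($d=3$) of radius $R$, with boundary $S$. An adsorbed molecule diffuses on $S$ with coefficient $D_1$. When it desorbs, it is moved inwards along the normal by a distance $a\in(0,R]$. It then diffuses with coefficient $D_2$ until it touches $S$ again.

The search ends at the first time $\tau$ at which the molecule touches the target $\Gamma=\{\theta\le\epsilon\}$, where $\theta\in[0,\pi]$ is the angular distance to the target center. We take $0<\epsilon<\pi$, and also allow $\epsilon=0$ in 2D.

A *desorption rule* is any way of choosing the desorption times, possibly at random, that does not anticipate the future. Constant rates and position-dependent rates $\lambda(\theta)$ are special cases. We write $t_1$ for the MFPT at a constant rate and $t_*$ for the infimum of the MFPT over all rules.

We set $R=D_1=1$, so that times are in units of $R^2/D_1$ and $D_2$ stands for $D_2/D_1$. Let
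$$x=1-a,\qquad \eta=\frac{1-x^2}{2dD_2},\qquad \kappa=\frac1{dD_2}. \tag{1}$$
Here $\eta$ is the mean duration of an excursion. Brackets $\langle\cdot\rangle$ denote the average over $S$, and $\Delta$ is the Laplacian on $S$.

The mean of a function $f$ at the end point of an excursion is $\mathcal Pf$, where $\mathcal P$ is the Poisson operator at radius $x$. It multiplies the $n$-th Fourier or spherical harmonic by $x^n$, so it commutes with $\Delta$. Its kernel is symmetric, smooth and strictly positive. The operator that multiplies the $n$-th harmonic by $n$ is denoted by $\Lambda$.

Without desorption, the MFPT $g$ solves $\Delta g=-1$ outside $\Gamma$ and vanishes on $\Gamma$. For $\theta\ge\epsilon$,
$$g=\tfrac12(\theta-\epsilon)(2\pi-\epsilon-\theta)\quad(d=2),\qquad g=\ln\frac{1-\cos\theta}{1-\cos\epsilon}\quad(d=3). \tag{2}$$
Finally, for $\epsilon<b<\pi$ we define the band $B_b=\{\epsilon<\theta<b\}$ and the cap $C_b=\{\theta\ge b\}$. The *threshold rule* with angle $b$ never desorbs in $B_b$ and desorbs immediately in $C_b$.

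## III. Exact solution for any ejection distance

### A. Basic equations

To a continuous function $V(\theta)$ vanishing on $\Gamma$ we associate
$$w=1+\Delta V,\qquad \varphi=\eta+\mathcal PV-V. \tag{3}$$
Derivatives are taken in the sense of distributions, so that $w$ may contain a mass on the rim $\theta=\epsilon$. Note that $\langle w\rangle=1$.

If $V$ is the minimal MFPT, then $w$ is the rate at which time is lost by staying adsorbed, and $\varphi$ is the time lost by desorbing. Both should be nonnegative outside $\Gamma$, and at each point one of them should vanish. Since $\mathcal P$ commutes with $\Delta$,
$$\Delta\varphi=\mathcal Pw-w. \tag{4}$$
Thus $\varphi$ has no local maximum in a region where $w=0$, which suggests that such a region must touch the target. We therefore look for $V$ and $b$ such that
$$w=0,\ \ \varphi>0\quad\text{in }B_b,\qquad\qquad w>0,\ \ \varphi=0\quad\text{in }C_b. \tag{5}$$
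By Eq. (4), this requires the integral equation $w=\mathcal Pw$ on $C_b$.

### B. Solution of the integral equation

We first fix $b\in(\epsilon,\pi)$, and determine afterwards the corresponding value of $\eta$. Let $\mathcal P_bf=\mathbf 1_{C_b}\mathcal Pf$, and let $\delta_\epsilon$ be the uniform distribution on the rim, with $\langle\delta_\epsilon\rangle=1$. We set
$$w=\sum_{k\ge0}\mathcal P_b^{\,k}\left(\mathbf 1_\Gamma+m\,\delta_\epsilon\right). \tag{6}$$
The series converges geometrically because $\max\mathcal P\mathbf 1_{C_b}<1$.

To fix $m$, let $N$ be the solution of $N=1+\mathcal P(\mathbf 1_{C_b}N)$. It is the mean number of consecutive excursions needed to land outside $C_b$. Averaging its equation gives $\langle(\mathbf 1_\Gamma+\mathbf 1_{B_b})N\rangle=1$, which is Kac's return-time formula. By the symmetry of $\mathcal P$, we also have $\langle w\rangle=\langle\mathbf 1_\Gamma N\rangle+mN(\epsilon)$. The condition $\langle w\rangle=1$ therefore gives
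$$m=\frac{\langle\mathbf 1_{B_b}N\rangle}{N(\epsilon)}>0. \tag{7}$$
Thus $w$ is a probability distribution that vanishes in $B_b$ and equals $\mathcal Pw$ on $C_b$. In particular, on $C_b$ it lies between the minimum and the maximum of the Poisson kernel.

The solution of $\Delta V=w-1$ that vanishes on $\Gamma$ is given by
$$V'(\theta)=\frac{1}{\sin^{d-2}\theta}\int_\theta^\pi\bigl(1-w(\theta')\bigr)\sin^{d-2}\theta'\,d\theta'\qquad(\theta>\epsilon). \tag{8}$$
It satisfies $V\le g$, and $V'(\epsilon^+)>0$ because $m>0$. We now define
$$\eta(b)=V(\pi)-\mathcal PV(\pi), \tag{9}$$
and check Eq. (5) for $\eta=\eta(b)$.

By Eq. (4), $\varphi$ is harmonic on $C_b$. It is axisymmetric and vanishes at $\theta=\pi$, so it vanishes on all of $C_b$. Since $\varphi$ is $C^1$ outside $\Gamma$, we have $\varphi(b)=\varphi'(b)=0$. In the band, $\Delta\varphi=\mathcal Pw>0$, and integrating from $b$ gives $\varphi>0$. This proves Eq. (5).

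It remains to find the range of $\eta(b)$. The function $V$ has a positive maximum outside $\Gamma$, where $\eta(b)\ge V-\mathcal PV>0$. It cannot have a negative minimum in $B_b$, where $\Delta V=-1$, nor in $C_b$, where $V=\eta(b)+\mathcal PV$. Hence $V\ge0$ and
$$0<\eta(b)\le V(b)\le g(b),$$
so that $\eta(b)\to0$ as $b\to\epsilon$. The function $\eta(b)$ is continuous, because the series (6) converges locally uniformly in $b$ and $w$ is uniformly bounded on $C_b$. As $b\to\pi$, $V$ tends to $g$ and $\eta(b)$ tends to
$$\eta_*=g(\pi)-\mathcal Pg(\pi). \tag{10}$$
Every $\eta\in(0,\eta_*)$ is therefore equal to $\eta(b)$ for some $b$.

For $\eta\ge\eta_*$ we take $V=g$, with an empty desorption zone. Then $w=0$ outside $\Gamma$, and Eq. (4) gives $\Delta\varphi>0$ there. So $\varphi$ is strictly decreasing on $(\epsilon,\pi)$, and $\varphi\ge\varphi(\pi)=\eta-\eta_*\ge0$.

### C. Optimality

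We extend $V$ to the bulk as its harmonic extension plus $(1-r^2)/(2dD_2)$. Let $X_t$ be the position of the molecule under an arbitrary rule.

By Itô's formula, $t+V(X_t)$ has no drift in the bulk and has drift $w(X_t)$ on $S\setminus\Gamma$. The formula applies because $V$ is $C^1$ there, with a bounded and piecewise continuous second derivative. At each desorption, $t+V(X_t)$ jumps by $\varphi$.

We stop the process at $\tau_n$, the smallest of $\tau$, $n$ and the time of the $n$-th desorption. The excursion durations are independent and identically distributed, so $\tau_n\uparrow\tau$. Since $V$ is bounded, every rule with $\mathbb E\tau<\infty$ satisfies
$$\mathbb E\tau=V(X_0)+\mathbb E\Bigl[\int_0^\tau w(X_t)\mathbf 1_{X_t\in S}\,dt+\sum_{\text{desorptions}}\varphi(X_{t^-})\Bigr]. \tag{11}$$
Both terms in the bracket are nonnegative, so $\mathbb E\tau\ge V(X_0)$. For the threshold rule both terms vanish. The stopped identity then gives $\mathbb E\tau_n\le V(X_0)$, so $\mathbb E\tau$ is finite and equals $V(X_0)$. We have proved the following.

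> **For $\eta<\eta_*$, the threshold rule with $\eta(b)=\eta$ minimizes the MFPT among all desorption rules, from every starting point, and $t_*=V$ is given by Eqs. (6)–(8). For $\eta\ge\eta_*$, it is optimal never to desorb, and $t_*=g$.**

The function $t_*$ determines $b$, so $b$ is unique and $\eta(b)$ is strictly increasing. The identity $\langle V\Delta g\rangle=\langle g\Delta V\rangle$ gives the minimal search time,
$$\langle t_*\rangle=\langle g\rangle-\langle wg\rangle. \tag{12}$$

Equation (11) has two further consequences when $\eta<\eta_*$.

(i) Under any bounded rate, a molecule starting outside $\Gamma$ has a positive probability of spending some time adsorbed in $C_b$, where $w>0$. Hence $t_*<t_1$ at every such starting point and for every constant rate, including the optimal one.

(ii) The optimum is approached by a surface made of two materials, with rate $0$ in $B_b$ and a large rate $\lambda$ in $C_b$. The mean number of excursions is at most $\mathbb E\tau/\eta$, so the mean time spent adsorbed in $C_b$ is at most $\mathbb E\tau/(\lambda\eta)$. Therefore $0\le1-t_*/\mathbb E\tau\le(\max_{C_b}w)/(\lambda\eta)$.

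### D. For which diffusion coefficients does desorption help?

The condition $\eta<\eta_*$ is necessary and sufficient. It reads
$$D_2>D_{2,*}=\frac{1-x^2}{2d\,[g(\pi)-\mathcal Pg(\pi)]}. \tag{13}$$

To compare with constant rates, recall from Ref. [3] that
$$-\Delta t_1+\lambda(t_1-\mathcal Pt_1)=1+\lambda\eta\quad\text{outside }\Gamma.$$
The form $E(u,v)=\langle\nabla u\cdot\nabla v\rangle+\lambda\langle u(v-\mathcal Pv)\rangle$ is symmetric and nonnegative. For any $u$ vanishing on $\Gamma$, we have $E(t_1,u)=(1+\lambda\eta)\langle u\rangle$. The Cauchy–Schwarz inequality then gives, for all $\lambda$,
$$\langle t_1\rangle\ge\frac{(1+\lambda\eta)\langle u\rangle^2}{E(u,u)}\ge\langle u\rangle^2\min\left\{\frac1{\langle|\nabla u|^2\rangle},\frac{\eta}{\langle u(u-\mathcal Pu)\rangle}\right\}. \tag{14}$$
With $u=g$, no constant rate improves on $\langle g\rangle$ unless $\eta$ is smaller than
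$$\eta_c=\frac{\langle g\,(g-\mathcal Pg)\rangle}{\langle g\rangle}. \tag{15}$$
Expanded in harmonics, $\eta<\eta_c$ is exactly the condition $D_2>D_{2,\rm crit}$ of Ref. [3].

Now $\eta_c$ is a weighted average of $g-\mathcal Pg$ outside $\Gamma$. By the last paragraph of Sec. III B, $\eta_*$ is the strict maximum of the same function. Consequently **$D_{2,*}<D_{2,\rm crit}$ for all $a$ and $\epsilon$.**

As $\epsilon\to0$, the nonconstant part of $g$ tends to $-2\sum_{n\ge1}n^{-2}\cos n\theta$ in 2D, and to $-\sum_{n\ge1}\frac{2n+1}{n(n+1)}P_n(\cos\theta)$ in 3D, with $P_n$ the Legendre polynomials. Summing the series for $\eta_*$ gives
$$D_{2,*}\to\frac{1-x^2}{4\left[\pi^2/6+2\,\mathrm{Li}_2(-x)\right]}\quad(d=2),\qquad D_{2,*}\to\frac{x(1+x)}{6\ln(1+x)}\quad(d=3). \tag{16}$$
For small $a$ and $\epsilon$, the two thresholds compare as follows.

| | Constant rate, $D_{2,\rm crit}/D_1$ [3] | Best rule, $D_{2,*}/D_1$ |
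|---|---|---|
| 2D | $\pi^2/(12\zeta(3))\approx0.68$ | $1/(4\ln2)\approx0.36$ |
| 3D | $\frac2{\pi^2}\left(2\ln\frac2\epsilon-1\right)\to\infty$ | $1/(3\ln2)\approx0.48$ |

### E. Small ejection distance

The limit $a\to0$ is controlled by a comparison principle. Let $u$ and $v$ be continuous, and suppose that
$$u\le v\ \text{ on }\Gamma,\qquad\Delta u\ge\Delta v\ \text{ in }B_b,\qquad u-\mathcal Pu\le v-\mathcal Pv\ \text{ on }C_b. \tag{17}$$
Then $u\le v$ everywhere. Indeed, suppose that $u-v$ has a maximum $M>0$. If it is reached in the band, the strong maximum principle carries it to the rim, which is impossible. If it is reached in $C_b$, then $M\le\mathcal P(u-v)<M$, again a contradiction. The argument also covers an empty desorption zone.

We also use $\eta/a\to\kappa$ and
$$f-\mathcal Pf=\int_0^{-\ln x}e^{-s\Lambda}\Lambda f\,ds, \tag{18}$$
where $e^{-s\Lambda}$ is the Poisson operator at radius $e^{-s}$. For continuous $u$ and $v$ with $\Lambda u$ and $\Lambda v$ integrable, we obtain two tests.

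**(L)** If $u\le0$ on $\Gamma$, $\Delta u\ge-1$ outside $\Gamma$ and $\Lambda u\le\kappa$ on $S$, then $t_*\ge c\,u$, with $c\to1$ as $a\to0$.

Indeed, Eq. (18) gives $u-\mathcal Pu\le-\kappa\ln x$. Equation (17) then holds for the pair $(cu,t_*)$, with the optimal band and $c=\eta/(-\kappa\ln x)\le1$.

**(U)** Suppose that $v\ge0$ on $\Gamma$, and that for some $b$ we have $\Delta v\le-1$ in $B_b$ and $\Lambda v\ge\kappa$ on $C_b$, with $\Lambda v$ continuous near $C_b$. Then $t_*\le c\,v$, with $c\to1$ as $a\to0$.

Indeed, $e^{-s\Lambda}\Lambda v\to\Lambda v$ uniformly on $C_b$ as $s\to0$. Hence $c(v-\mathcal Pv)\ge\eta$ on $C_b$ for some $c\ge1$ tending to $1$, and Eq. (17) holds for the pair $(t_*,cv)$. The same argument bounds the MFPT of the threshold rule with angle $b$.

## IV. 2D case

### A. Closed-form solution

In the limit $a\to0$, the problem can be solved in closed form for any target size. Let
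$$\alpha=\sin\frac\epsilon2,\qquad\beta=\sin\frac b2,\qquad\sigma=\sin\frac\theta2,\qquad p=\frac{2\sqrt{\beta^2-\alpha^2}}{\sqrt{1-\alpha^2}}\arccos\frac\alpha\beta. \tag{19}$$
The threshold angle $b$ is the root of
$$\frac{D_1}{2D_2}=2\ln\cos\frac b2+\frac2\pi\Bigl[p\,\gamma(\epsilon)+\int_0^\epsilon\gamma(s)\,ds\Bigr],\qquad\gamma(s)=\operatorname{arcosh}\frac{\cos(s/2)}{\cos(b/2)}. \tag{20}$$
As $b$ goes from $\epsilon$ to $\pi$, the right-hand side increases strictly from $0$ to
$$\lim_{a\to0}\frac{D_1}{2D_{2,*}}=\frac2\pi\Bigl[(\pi-\epsilon)\ln\Bigl(2\cos\frac\epsilon2\Bigr)+\int_0^\epsilon\ln\Bigl(2\cos\frac s2\Bigr)ds\Bigr]. \tag{21}$$
The root is thus unique whenever $D_2$ exceeds the limiting threshold. On $C_b$, define
$$w(\theta)=\frac2\pi\left[\arctan\frac{\alpha\sqrt{\sigma^2-\beta^2}}{\sigma\sqrt{\beta^2-\alpha^2}}+\frac{\sigma\sqrt{\sigma^2-\beta^2}}{\sigma^2-\alpha^2}\arccos\frac\alpha\beta\right], \tag{22}$$
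and for $\theta\ge\epsilon$ let
$$V(\theta)=g(\theta)-\int_b^\pi\bigl[\min(\theta,\theta')-\epsilon\bigr]w(\theta')\,d\theta', \tag{23}$$
with $V=0$ on $\Gamma$.

Appendix A establishes the statements above and shows that $V$ passes both tests (L) and (U). Therefore **$t_*\to V$ uniformly as $a\to0$**, and
$$\langle t_*\rangle\to\frac{(\pi-\epsilon)^3}{3\pi}-\frac1{2\pi}\int_b^\pi(\theta-\epsilon)(2\pi-\epsilon-\theta)\,w(\theta)\,d\theta. \tag{24}$$
Unlike the solution at a constant rate [3,6], this expression requires neither a matrix inversion nor a diagonalization.

### B. How much is gained over a constant rate?

For a point-like target, Eqs. (20) and (22) reduce to
$$\frac{D_1}{2D_2}=(1+\beta)\ln(1+\beta)+(1-\beta)\ln(1-\beta),\qquad w=\sqrt{1-\beta^2/\sigma^2}. \tag{25}$$
When $D_2\gg D_1$, we have $\kappa=\beta^2+O(\beta^4)$ and $1-w=\beta^2/(2\sigma^2)+O(\beta^4/\sigma^4)$. The limit (24) is then $\kappa\ln(1/\kappa)+O(\kappa)$.

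At a constant rate, the exact result of Refs. [2,6] and the inequality $1-x^n\le an$ give
$$\langle t_1\rangle=2\sum_{n\ge1}\frac{1+\lambda\eta}{n^2+\lambda(1-x^n)}\ge2\sum_{n\ge1}\min\Bigl\{\frac1{n^2},\frac\eta{an}\Bigr\}. \tag{26}$$
As $a\to0$, the right-hand side tends to $2\kappa\ln(1/\kappa)+O(\kappa)$. For fast bulk diffusion, the best constant rate is thus asymptotically at least twice as slow as the threshold rule.

## V. 3D case

### A. Explicit solution for a narrow band

We use the chord distance $\rho=2\sin(\theta/2)$, and write $\rho_s=2\sin(s/2)$ for any angle $s$. We define a length $\ell$ and an angle $b$ by
$$\ell=\Bigl(\frac{\pi D_1}{2D_2}\Bigr)^{1/3},\qquad\rho_b^2=\rho_\epsilon^2+\ell^2, \tag{27}$$
and assume that $\rho_b$ is small. Appendix B constructs explicit functions that pass the tests (L) and (U). They show that the lower and upper limits of $\langle t_*\rangle$ as $a\to0$ are both of the form
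$$I\left[1+O\Bigl(\rho_b\ln\frac1{\rho_b}\Bigr)\right],\qquad I=\Bigl(\ell^2+\frac{\rho_\epsilon^2}2\Bigr)\operatorname{arsinh}\frac\ell{\rho_\epsilon}-\frac{\ell\rho_b}2. \tag{28}$$
The constant in the error term is absolute, so **Eq. (28) holds uniformly in the ratio $\epsilon/\ell$.** The threshold rule with the angle (27) achieves this time.

For $\ell\ll\epsilon$, the band is thin and $I\simeq2\ell^3/(3\epsilon)=\pi D_1/(3D_2\epsilon)$. This is the classical narrow escape time [11]. For $\epsilon\ll\ell$, restoring the units gives a new regime,
$$\langle t_*\rangle\simeq\Bigl(\frac\pi2\Bigr)^{2/3}\frac{R^2}{D_1^{1/3}D_2^{2/3}}\Bigl[\ln\frac{2\ell}\epsilon-\frac12\Bigr]. \tag{29}$$
The band then acts as an antenna of radius $R\ell$, which collects molecules from the bulk and delivers them to the target.

### B. How much is gained over a constant rate?

We apply Eq. (14) to $u=\min\{1,(\rho-\rho_\epsilon)_+/\rho_\epsilon\}$. The function $h=1-u$ satisfies $\langle h\rangle\le\rho_\epsilon^2$, $\langle h^2\rangle\le\rho_\epsilon^2$ and $\langle|\nabla h|^2\rangle\le3/4$. It follows that
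$$\langle u(u-\mathcal Pu)\rangle\le a\langle h\Lambda h\rangle\le a\langle h^2\rangle^{1/2}\langle|\nabla h|^2\rangle^{1/2}\le a\rho_\epsilon.$$
Since $\eta\ge a\kappa/2$ and $\kappa=2\ell^3/(3\pi)$, we obtain for every $a$ and every $\lambda$
$$\langle t_1\rangle\ge(1-\rho_\epsilon^2)^2\min\Bigl\{\frac43,\frac{\ell^3}{3\pi\rho_\epsilon}\Bigr\}. \tag{30}$$
Together with Eq. (28), this gives, for $\epsilon\le\ell/2$ and $a\to0$,
$$\frac{\langle t_*\rangle}{\inf_\lambda\langle t_1\rangle}=O\Bigl(\max\Bigl\{\ell^2,\frac\epsilon\ell\Bigr\}\ln\frac\ell\epsilon\Bigr). \tag{31}$$
The gain is therefore unbounded. For instance, when $\epsilon=D_1/D_2\to0$, the threshold rule is faster than every constant rate by a factor of order at least $(D_2/D_1)^{2/3}/\ln(D_2/D_1)$.

The gain persists if $\epsilon\to0$ at a fixed large ratio $D_2/D_1$. Eventually $D_2<D_{2,\rm crit}$, so that $\inf_\lambda\langle t_1\rangle=\langle g\rangle\simeq2\ln(1/\epsilon)$. The ratio in Eq. (31) then becomes $\frac12\ell^2\,[1+O(\ell\ln(1/\ell))]$.

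## VI. Conclusion

We have found the shortest mean reaction time that surface-mediated diffusion can achieve in a disk or a ball. It is reached by keeping the molecule adsorbed in a single band around the target and releasing it everywhere else. Since this rule depends only on position, it can be approached by patterning the surface, and no memory of the trajectory can improve on it.

In 3D, the divergence of the critical bulk diffusion coefficient for small targets is a consequence of using a uniform rate. With a patterned surface, bulk excursions help for arbitrarily small targets as soon as $D_2/D_1>1/(3\ln2)$, and they can shorten the search by a power of $D_2/D_1$. Our proof relies on the commutation of $\mathcal P$ and $\Delta$, and non-spherical domains remain open.

## Appendix A: Derivation of the 2D solution

The construction is the classical sweeping of point charges onto an arc [12]. In this Appendix $\theta\in[-\pi,\pi]$, and all functions on the circle are extended evenly.

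Let $y=\tan(\theta/2)$ and $y_s=\tan(s/2)$. The map $z=(1+iy)/(1-iy)$ sends the upper half-plane to the unit disk, and $y=i$ to $z=0$. For $0\le s<b$, define
$$W_s=\frac i\pi\,\frac{1+y_s^2}{\sqrt{y_b^2-y_s^2}}\;\frac{y\sqrt{y_b^2-y^2}}{y^2-y_s^2}, \tag{A1}$$
where the root is positive on $(-y_b,y_b)$ and is continued to the upper half-plane.

This function is holomorphic in the disk. It is continuous up to the circle, except for poles at $\theta=\pm s$, which contribute $\delta(\theta-s)+\delta(\theta+s)$ to its real part. Elsewhere on $|\theta|<b$ it is purely imaginary, with $\operatorname{Im}W_s>0$ for $s<\theta<b$. On $C_b$ and at the origin it is real:
$$W_s\big|_{z=0}=\frac{\cos(s/2)}{\pi\sqrt{\beta^2-\sin^2(s/2)}},\qquad W_s\big|_{C_b}=W_s\big|_{z=0}\;\frac{\sigma\sqrt{\sigma^2-\beta^2}}{\sigma^2-\sin^2(s/2)}. \tag{A2}$$

Let $W=pW_\epsilon+\int_0^\epsilon W_s\,ds$. Equations (19) and (A2) give
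$$W\big|_{z=0}=\frac2\pi\Bigl[\arccos\frac\alpha\beta+\arcsin\frac\alpha\beta\Bigr]=1. \tag{A3}$$
The real part of $W$ is thus the Poisson integral of a distribution $w\ge0$ with $\langle w\rangle=1$. It equals $1$ inside $\Gamma$, has masses $p$ at $\pm\epsilon$, and vanishes in $B_b$. On $C_b$, integrating Eq. (A2) in the variable $\sin(s/2)$ gives Eq. (22).

Equation (23) is the solution of $V''=w-1$ that vanishes on $\Gamma$. Writing $W=1+2\sum_{n\ge1}w_nz^n$, we find
$$\Lambda V=-2\sum_{n\ge1}\frac{w_n}n\cos n\theta=\frac1\pi\int_{-\pi}^\pi\ln|e^{i\theta}-e^{i\theta'}|\,w(\theta')\,d\theta',\qquad(\Lambda V)'=\operatorname{Im}W. \tag{A4}$$
Hence $\Lambda V$ is integrable and continuous outside $\Gamma$. It increases on $(\epsilon,b)$ and equals a constant $K(b)$ on $C_b$.

To compute $K(b)$, we average Eq. (A4) against the equilibrium measure $\mu$ of the arc $C_b$. The exterior of this arc is mapped onto the exterior of the unit disk by
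$$z\mapsto\frac{z+1+\sqrt{(z-e^{ib})(z-e^{-ib})}}{2\cos(b/2)}.$$
The arc therefore has capacity $\cos(b/2)$, and its Green function at $e^{is}$, $|s|<b$, is $\gamma(s)$. The potential $\int\ln|z-e^{is}|\,d\mu(z)$ equals $\ln\cos(b/2)$ on the arc and $\ln\cos(b/2)+\gamma(s)$ on the rest of the circle [12]. It follows that $K(b)$ is the right-hand side of Eq. (20), which states that $K(b)=\kappa$.

We next differentiate with respect to $b$. Since $\partial_b\gamma(s)=\frac\pi2\tan(b/2)\,W_s|_{z=0}$, Eq. (A3) cancels all terms but one:
$$K'(b)=\frac2\pi\,\gamma(\epsilon)\,\frac{dp}{db}>0.$$
As $b\to\epsilon$, $K$ tends to twice the mean over the circle of the potential of $\mu$, which is zero. As $b\to\pi$, we have $p\to\pi-\epsilon$, and Eq. (A4) at $\theta=\pi$ tends to the right-hand side of Eq. (21). This value is $\Lambda g(\pi)=\lim_{a\to0}\eta_*/a$, which proves Eq. (21).

Finally, $V$ has no negative minimum in $B_b$, where $V''=-1$. It has none in $C_b$ either, because $\Lambda V=\kappa>0$ there, whereas $\Lambda V\le0$ at a global minimum. Thus $V\ge0$, and so $\Lambda V\le0$ inside $\Gamma$. Altogether $\Lambda V\le\kappa$ on $S$, with equality on $C_b$, and $V$ passes both tests.

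## Appendix B: Derivation of the 3D formula

We write $X\lesssim Y$ when $X\le CY$ for an absolute constant $C$. Let $L=\Lambda+\frac12$. Since $\Delta=-\Lambda(\Lambda+1)$,
$$\Lambda V=\langle\Phi\rangle-\Phi\quad\Longrightarrow\quad\Delta V=L\Phi+\tfrac12\Phi-\langle\Phi\rangle. \tag{B1}$$
We first solve the problem for $L$ exactly, and then correct for the remaining terms.

### 1. Inversion of $L$ on a cap

We follow the classical Abel-transform method for dual Legendre series [13]. By the Mehler–Dirichlet formulas, the series
$$k_s(\theta)=\sum_{n\ge0}\sin\bigl[(n+\tfrac12)s\bigr]P_n(\cos\theta)$$
equals $(\rho_s^2-\rho^2)^{-1/2}$ for $\theta<s$ and vanishes for $\theta>s$. The same series with cosines vanishes for $\theta<s$. Differentiating the latter in $s$ shows that $Lk_s=0$ for $\theta<s$.

For an axisymmetric function $h$, set
$$Ah(s)=\int_0^{\rho_s}\frac{h\,\rho\,d\rho}{\sqrt{\rho_s^2-\rho^2}},\qquad Gh=\frac2\pi\int_0^bAh(s)\,k_s\,ds. \tag{B2}$$
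We have $AP_n=\sin[(n+\frac12)s]/(n+\frac12)$. With the upper limit $b$ replaced by $\pi$, the operator $G$ would therefore be $L^{-1}$, which is the Newtonian potential up to a constant factor.

It follows that $LGh=h$ for $\theta<b$. Moreover $Gh=0$ on $C_b$, and $Gh\ge0$ if $Ah\ge0$. Integrating $k_s$ gives
$$\int Gh\,d\rho=\int_0^bAh\,ds,\qquad\langle Gh\rangle=\frac1\pi\int_0^b\rho_s\,Ah\,ds. \tag{B3}$$

### 2. Solution for $L$

Let $q=(\rho^2-\rho_\epsilon^2)^{1/2}$, so that $q=\ell$ at $\theta=b$. Let $f$ vanish inside $\Gamma$, carry a mass $\ell^2$ on the rim (for the measure $\rho\,d\rho$), and equal $-1$ in $B_b$. On $C_b$, let
$$f=-1+\frac2\pi\int_\ell^q\Bigl(1+\frac{\ell^2}{y^2}\Bigr)\frac{dy}{\sqrt{q^2-y^2}}.$$
Outside $\Gamma$, $f$ is bounded and $f\ge-1$.

Write $q_s$ for the value of $q$ at the angle $s$. The rim and the constant $-1$ contribute $\ell^2/q_s-q_s$ to $Af(s)$ for $s>\epsilon$. Exchanging the order of integration shows that the integral term contributes $q_s-\ell^2/q_s$ for $s>b$. Hence
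$$Af(s)=\frac{\ell^2-q_s^2}{q_s}\quad\text{for }\epsilon<s<b,\qquad Af(s)=0\quad\text{otherwise}.$$

The function $\Phi=L^{-1}f=Gf$ is therefore nonnegative and vanishes on $C_b$. It is continuous except for a logarithmic singularity on the rim. We use Eq. (B3) with $ds=[1+O(\rho_b^2)]\,d\rho_s$, together with
$$\int_0^\ell\frac{(\ell^2-q^2)\,dq}{\sqrt{q^2+\rho_\epsilon^2}}=I,\qquad\frac1\pi\int_0^\ell(\ell^2-q^2)\,dq=\frac{2\ell^3}{3\pi}=\kappa.$$
This gives
$$\int\Phi\,d\rho=I\,[1+O(\rho_b^2)],\qquad\langle\Phi\rangle=\kappa\,[1+O(\rho_b^2)]. \tag{B4}$$

The function $\Psi=G\Phi$ satisfies $0\le\Psi\le L^{-1}\Phi$, so it is bounded. By Eq. (B2), it is continuous for $\theta>\epsilon$. Equation (B3) gives
$$\int\Psi\,d\rho\lesssim\int\Phi\,\rho\operatorname{arcosh}\frac{\rho_b}\rho\,d\rho\lesssim\rho_bI,\qquad\langle\Psi\rangle\lesssim\int\Phi\,\rho\sqrt{\rho_b^2-\rho^2}\,d\rho\lesssim\rho_b\kappa. \tag{B5}$$

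### 3. Lower and upper bounds

Let $\Phi_-=\Phi$ and $\Phi_+=\Phi-\Psi/2$. For small $\rho_b$, we have $\langle\Phi_\pm\rangle=\kappa[1+O(\rho_b)]>0$. Define $V_\pm$ by $\Lambda V_\pm=\langle\Phi_\pm\rangle-\Phi_\pm$ and $V_\pm(0)=0$. These functions are continuous, because the kernel of $\Lambda^{-1}$ has an inverse-distance singularity and $\Phi_\pm\in L^3(S)$. By Eq. (B1),
$$\Delta V_-=f+\tfrac12\Phi-\langle\Phi\rangle\quad\text{on }S,\qquad\Delta V_+=f-\tfrac14\Psi-\langle\Phi_+\rangle\quad\text{for }\theta<b. \tag{B6}$$

Thus $\Delta V_-\ge-1-\langle\Phi\rangle$ outside $\Gamma$, and $\Lambda V_-\le\langle\Phi\rangle$ on $S$. Likewise $\Delta V_+\le-1$ in $B_b$, and $\Lambda V_+=\langle\Phi_+\rangle$ on $C_b$. The tests (L) and (U) are therefore passed, respectively, by
$$u=\min\Bigl\{\frac1{1+\langle\Phi\rangle},\frac\kappa{\langle\Phi\rangle}\Bigr\}\bigl(V_--\max_\Gamma V_-\bigr),\qquad v=\max\Bigl\{1,\frac\kappa{\langle\Phi_+\rangle}\Bigr\}\bigl(V_+-\min_\Gamma V_+\bigr).$$
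Both prefactors are $1+O(\rho_b)$.

It remains to compute the averages. Expanding in Legendre polynomials and using $V_\pm(0)=0$ gives $\langle V_\pm\rangle=\langle\Phi_\pm H\rangle$, where
$$H=\sum_{n\ge1}\frac{2n+1}nP_n(\cos\theta)=\frac2\rho-2-\ln\Bigl[\frac\rho2\Bigl(1+\frac\rho2\Bigr)\Bigr].$$
For $\rho\le\rho_b$, we have $H=(2/\rho)[1+O(\rho_b\ln(1/\rho_b))]$. The normalized surface measure is $\rho\,d\rho/2$, so Eqs. (B4) and (B5) give
$$\langle V_\pm\rangle=I\,[1+O(\rho_b\ln(1/\rho_b))].$$

Inside $\Gamma$ we have $f=0$. Using Eqs. (B4)–(B6) and $\langle\Phi\rangle\lesssim\rho_bI$, we find there
$$|V_\pm'(\theta)|\le\frac\rho{\sin\theta}\int_{\rho'<\rho_\epsilon}|\Delta V_\pm|\,d\rho'\lesssim I.$$
Hence $|V_\pm|\lesssim\rho_bI$ on $\Gamma$. Both $\langle u\rangle$ and $\langle v\rangle$ are therefore $I\,[1+O(\rho_b\ln(1/\rho_b))]$, which proves Eq. (28).
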